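# Energy conditions and singularities in general $f(Q,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy conditions in $f(Q,T)$ gravity are usually tested for one model, one metric and one connection at a time. We decide for general $f$, with no symmetry and with the connection equation imposed, whether they restrict the local geometry at all. Away from the singular couplings $f_T=-4\pi,-8\pi$, they do so if and only if $f_Q$ is constant. In every other model, each smooth Lorentzian metric is locally an exact solution whose matter strictly obeys the null, weak, dominant and strong energy conditions. For analytic $f$ with attractive couplings, Penrose's singularity theorem likewise holds if and only if $f_Q$ is constant. As an application, the accelerating history studied by Arora and Sahoo in $f=mQ^{n+1}+bT$ is realized, with their parameters, by a fluid that obeys the strong energy condition at every redshift.

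## I. Introduction

The expansion of the Universe is accelerating [1]. In General Relativity (GR) this requires a source that violates the strong energy condition (SEC), because Einstein's equations turn inequalities on matter into inequalities on curvature. The same mechanism leads from the null energy condition (NEC) to Penrose's singularity theorem [2,3]. When the field equations are modified, both conclusions have to be examined again.

In $f(Q,T)$ gravity [4], the Lagrangian depends on the non-metricity scalar $Q$ and on the trace $T$ of the energy-momentum tensor. Arora and Sahoo [5] considered $f=mQ+bT$ and $f=mQ^{n+1}+bT$ on a flat FLRW background, with the trivial connection and a prescribed deceleration parameter. For selected parameters they found that the null, weak (WEC) and dominant (DEC) conditions hold and that the SEC fails.

Our aim is to find which conclusions of this kind follow from the theory itself, where the connection is an independent field. Theorem 1 identifies the models in which the energy conditions restrict the local geometry. Theorem 2 identifies those in which Penrose's theorem survives. Both include $f(Q)$ gravity as a special case. Theorem 3 removes the SEC violation from the nonlinear model of [5].

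Several authors have studied related questions. Arora, Santos and Sahoo [6] constrained further $f(Q,T)$ models by energy conditions, and Loo et al. [7] gave the covariant field equations. Gidhad et al. [8] discussed an $f(Q,T)$ bounce with SEC violation. In $f(Q)$ gravity, Subramaniam et al. [9] compared the energy conditions of two models on the homogeneous and isotropic connections. Geng et al. [10] derived a focusing condition under a Weyl-type ansatz and noted that focusing is not automatic. Zhang, Lan and Miao [11] excluded flat bounces with positive density for analytic $f(Q)$ and the trivial connection.

The closest work is by Berrabah [12]. He showed that time-dependent affine frames leave a free function in flat $f(Q)$ cosmology, so that a prescribed expansion history can be reproduced with dust for as long as $f_{QQ}\dot Q\neq0$. We use his frames in our cosmological constructions, where the task is to keep the solution regular for all time. Theorem 1 concerns arbitrary metrics and requires a different construction of the connection.

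Section II presents the field equations and Section III the expansion history. In Section IV we prove the two general theorems. Section V treats the models of [5], and Section VI contains the conclusions.

## II. Overview of $f(Q,T)$ Gravity

We use the signature $(-+++)$ and the action [4]

$$S=\int\Big(\frac{f(Q,T)}{16\pi}+L_M\Big)\sqrt{-g}\,d^4x .\tag{1}$$

Throughout, $f$ is smooth on a connected open set $\mathcal D$ of the $(Q,T)$ plane, $f_Q\not\equiv0$, and $f_T\neq-4\pi,-8\pi$ on $\mathcal D$. The excluded values are those at which the formulas for $\rho$ and $p$ in [5] are singular.

The symbols $\nabla$, $\Box$, $R_{\mu\nu}$ and $G_{\mu\nu}$ refer to the Levi-Civita connection. The independent connection is flat and torsion-free, so it vanishes in suitable local coordinates $\xi^\alpha$. We denote its non-metricity by $Q_{\alpha\mu\nu}$. Its difference from the Levi-Civita connection is

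$$L^\alpha{}_{\mu\nu}=\frac{\partial x^\alpha}{\partial\xi^\beta}\nabla_\mu\nabla_\nu\xi^\beta=\tfrac12\big(Q^\alpha{}_{\mu\nu}-Q_\mu{}^\alpha{}_\nu-Q_\nu{}^\alpha{}_\mu\big),\tag{2}$$

where the $\xi^\beta$ are treated as scalars. Put $L^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}$ and $J=|\det\partial\xi|/\sqrt{-g}$. The other trace of (2) and the non-metricity scalar are

$$\ell_\mu=L^\alpha{}_{\mu\alpha}=-\tfrac12Q_{\mu\alpha}{}^{\alpha}=\partial_\mu\ln J,\qquad Q=\ell_\alpha L^\alpha-g^{\mu\nu}L^\alpha{}_{\beta\mu}L^\beta{}_{\nu\alpha}.\tag{3}$$

This is the sign convention of [4,5], in which GR corresponds to $f=-Q$.

Matter has no hypermomentum and is described by

$$T_{\mu\nu}=h\,u_\mu u_\nu+p\,g_{\mu\nu}+\Pi_{\mu\nu},\qquad h=\rho+p,\qquad T=3p-\rho .\tag{4}$$

Here $u$ is a unit timelike vector and $\Pi_{\mu\nu}$ is traceless and orthogonal to $u$. We adopt the usual prescription $L_M=p$ and $g^{\alpha\beta}\delta T_{\alpha\beta}/\delta g^{\mu\nu}=pg_{\mu\nu}-2T_{\mu\nu}$ [4,7], with $p$ the mean pressure when the fluid is anisotropic [13]. This prescription plays no role if $f_T=0$.

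Define

$$\phi=-f_Q,\qquad U=\tfrac12(Qf_Q-f)-2\pi T,\qquad\text{so that}\qquad dU=-\tfrac12Q\,d\phi-\tfrac12(4\pi+f_T)\,dT .\tag{5}$$

In this notation the metric field equation [4,7] is $\mathcal G_{\mu\nu}=E_{\mu\nu}$, where

$$\mathcal G_{\mu\nu}=\phi G_{\mu\nu}-L^\alpha{}_{\mu\nu}\partial_\alpha\phi+\ell_{(\mu}\partial_{\nu)}\phi+\tfrac12g_{\mu\nu}(L^\alpha-\ell^\alpha)\partial_\alpha\phi,\tag{6}$$

$$E_{\mu\nu}=(8\pi+f_T)(h\,u_\mu u_\nu+\Pi_{\mu\nu})+(2\pi h-U)g_{\mu\nu}.\tag{7}$$

To express the connection equation, regard $\phi$ as an independent scalar, as in [14]. Then

$$-\delta\!\int\!\phi Q\sqrt{-g}\,d^4x=\int\!\big(\mathcal G_{\mu\nu}\delta g^{\mu\nu}-Q\,\delta\phi+C_\alpha\delta\xi^\alpha\big)\sqrt{-g}\,d^4x,$$

and the connection equation is $C_\alpha=0$. Diffeomorphism invariance gives the identity $2\nabla^\mu\mathcal G_{\mu\nu}-Q\,\partial_\nu\phi+C_\alpha\partial_\nu\xi^\alpha=0$. The full system is therefore

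$$\mathcal G_{\mu\nu}=E_{\mu\nu},\qquad \nabla^\mu\mathcal G_{\mu\nu}=\tfrac12Q\,\partial_\nu\phi .\tag{8}$$

By a *solution* we always mean a smooth solution of both equations.

We shall use connections for which $d\xi^0=d\phi$. Writing $\chi=\ln J$, Eq. (6) becomes

$$\mathcal G_{\mu\nu}=\phi G_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+\partial_{(\mu}\phi\,\partial_{\nu)}\chi+\tfrac12g_{\mu\nu}\big(\Box\phi-\nabla\phi\cdot\nabla\chi\big).\tag{9}$$

A similar two-scalar structure is known in homogeneous $f(Q)$ cosmology [15]. Using $\Box\nabla_\nu\phi=\nabla_\nu\Box\phi+R_{\nu\mu}\nabla^\mu\phi$, we find

$$2\nabla^\mu\mathcal G_{\mu\nu}=(\Box\chi-R)\,\partial_\nu\phi+\Box\phi\,\partial_\nu\chi-\partial_\nu\Box\phi .$$

Hence the connection equation holds whenever

$$\Box\phi=0,\qquad \Box\chi=R+Q.\tag{10}$$

Now consider the flat FLRW metric $ds^2=-dt^2+a^2d\mathbf x^2$, with $H=\dot a/a$ and a comoving perfect fluid. The following lemma adapts the construction of [12] to $f(Q,T)$ gravity.

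**Lemma 1.** *Let $a>0$, $Q$, $T$ and $h$ be smooth functions on an open interval $I$, with $(Q,T)\in\mathcal D$ and $\dot\phi\neq0$. Suppose that*

$$2\frac{d}{dt}(a^3H\phi)=a^3\big[(4\pi+f_T)h+2U\big],\tag{11}$$

$$\frac{d}{dt}\big[(6\pi+f_T)h\big]+3H(8\pi+f_T)h=\tfrac12(4\pi+f_T)\dot T .\tag{12}$$

*Then there is a flat torsion-free connection on $I\times\mathbb R^3$, with non-metricity scalar $Q$, which makes these data a solution.*

*Proof.* Take $\xi^0=\phi(t)$ and $\xi^i=A^i{}_j(t)x^j$, and put $M=A^{-1}\dot A$ and $\mu=\operatorname{tr}M$. The nonzero components of (2) are

$$L^0{}_{00}=\ddot\phi/\dot\phi,\qquad L^0{}_{ij}=-a^2H\delta_{ij},\qquad L^i{}_{0j}=M^i{}_j-H\delta^i_j,$$

together with $L^i{}_{00}$, which drops out of (3) and (6). We obtain $\mathcal G_{0i}=0$ and

$$Q=6H^2-(3H+\ddot\phi/\dot\phi)\,\mu+\operatorname{tr}M^2,\tag{13}$$

$$\mathcal G_{00}=3\phi H^2+\tfrac12\mu\dot\phi,\qquad \mathcal G_{ij}=\big[-\phi(2\dot H+3H^2)-2H\dot\phi+\tfrac12\mu\dot\phi\big]g_{ij}.\tag{14}$$

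Since $\dot\phi\neq0$, the equation $\mathcal G_{00}=E_{00}=(6\pi+f_T)h+U$ defines $\mu(t)$. The spatial equation is then (11). By (5), the connection equation is (12).

It remains to satisfy (13). Let the only nonzero entries of $M$ be $M^1{}_1=\mu$, $M^2{}_1=1$ and $M^1{}_2=\nu/2$. Then $\operatorname{tr}M^2=\mu^2+\nu$, so (13) defines $\nu(t)$. The linear equation $\dot A=AM$ has an invertible solution on all of $I$. ∎

## III. Cosmographic parameters

The history used in [5] comes from the deceleration parameter $q=-1-\dot H/H^2$ proposed in [16]. With $a=1/(1+z)$ and $q_1,q_2>0$, it is

$$q=-1+\frac{3}{2(1+q_1a^{q_2})},\qquad a^3H^2=H_0^2\Big(\frac{1+q_1a^{q_2}}{1+q_1}\Big)^{3/q_2}.\tag{15}$$

The case $q_2=3$ is flat $\Lambda$CDM.

We need only one property of this family. The function $v=a^3H$ satisfies $\dot v=a^3H^2(2-q)$. Both $a^3H^2$ and $2-q$ are positive and increase with $a$. Thus, for $-1<z<\infty$,

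$$v>0,\qquad \dot v\ge0,\qquad \ddot v\ge0 .\tag{16}$$

## IV. Energy Conditions

For a twist-free congruence of null geodesics with tangent $k$, the Raychaudhuri equation is

$$k^\mu\partial_\mu\theta=-\tfrac12\theta^2-\sigma_{\mu\nu}\sigma^{\mu\nu}-R_{\mu\nu}k^\mu k^\nu .\tag{17}$$

Focusing is guaranteed by the null convergence condition $R_{\mu\nu}k^\mu k^\nu\ge0$. The energy conditions, on the other hand, concern the matter tensor. In terms of its principal pressures $p_i$, they are:

- NEC: $\rho+p_i\ge0$.
- WEC: the NEC and $\rho\ge0$.
- SEC: the NEC and $\rho+\sum_ip_i\ge0$.
- DEC: $\rho\ge|p_i|$.

For a perfect fluid, $\rho-p=(h-T)/2$ and $\rho+3p=(3h+T)/2$. All four conditions therefore hold strictly if $h>|T|$, and they continue to hold for nearby tensors.

### A. Arbitrary metrics

**Theorem 1.** *The following statements are equivalent.*

1. *$f_Q$ is not constant.*
2. *For every smooth Lorentzian metric $g$ and every point $x_0$, there are a flat torsion-free connection and a matter tensor near $x_0$ which, together with $g$, solve (8) and obey the NEC, WEC, SEC and DEC strictly.*

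We first show that the matter variables can be recovered from $\phi$ and $E_{\mu\nu}$.

**Lemma 2.** *Suppose that $df_Q\neq0$ at $(Q_0,T_0)$. For every $h_0\neq0$, with at most one exception, the map $\Psi:(Q,T_{\mu\nu})\mapsto(\phi,E_{\mu\nu})$ is a local diffeomorphism at any perfect-fluid state with $(Q,T,h)=(Q_0,T_0,h_0)$.*

*Proof.* Since $h_0\neq0$, the timelike eigenvalue of $T^\mu{}_\nu$ is simple. Hence $(T,h,u,\Pi)$ smoothly parametrize all nearby symmetric tensors.

By (7), the differential of $\Psi$ splits into vector, traceless tensor and scalar blocks relative to $u$. The first two are multiplication by $8\pi+f_T\neq0$. Up to sign, the scalar block is the differential of $(Q,T,h)\mapsto(f_Q,(8\pi+f_T)h,2\pi h-U)$. After a row operation based on (5), its determinant is

$$\begin{vmatrix}f_{QQ}&f_{QT}&0\\ hf_{QT}&hf_{TT}&8\pi+f_T\\ 0&2\pi+\frac12f_T&2\pi\end{vmatrix}=2\pi h\,(f_{QQ}f_{TT}-f_{QT}^2)-\tfrac12(4\pi+f_T)(8\pi+f_T)f_{QQ}.$$

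If $f_{QQ}\neq0$, this is an affine function of $h$ with nonzero constant term. If $f_{QQ}=0$, it equals $-2\pi hf_{QT}^2\neq0$. ∎

We also use the classical local existence theorem for nonlinear strictly hyperbolic equations [17]. Consider a smooth scalar equation of order $N$, solved for the $N$th derivative in one coordinate, with smooth Cauchy data on a level surface of that coordinate. Suppose that, at a point of this surface, the principal symbol of the linearization has $N$ distinct real roots in the normal frequency for every nonzero real tangential frequency. Then a smooth solution exists near that point.

*Proof of Theorem 1.* Suppose first that $f_Q$ is a constant, necessarily nonzero. For null $k$, Eq. (8) gives

$$\phi\,R_{\mu\nu}k^\mu k^\nu=(8\pi+f_T)\,T_{\mu\nu}k^\mu k^\nu .\tag{18}$$

Under the NEC, $R_{\mu\nu}k^\mu k^\nu$ cannot take both signs at one point. This excludes, for example, the metric $-dt^2+dr^2/(1-r_0/r)+r^2d\Omega^2$ with $r>r_0>0$, whose Ricci tensor is spatial, traceless and nonzero. So statement 2 fails.

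Now let $f_Q$ be nonconstant. Choose $(Q_0,T_0,h_0)$ as in Lemma 2, with $h_0>|T_0|$, and put $\phi_0=-f_Q(Q_0,T_0)$. We construct $\phi$, $\chi$ and the matter first, and then find a connection that produces them.

*Step 1: data at $x_0$.* Take an orthonormal coframe $e^\alpha$ at $x_0$. Let $E_{\mu\nu}$ be the value of (7) for the chosen perfect fluid, and put $W_{\mu\nu}=E_{\mu\nu}-\phi_0G_{\mu\nu}$. Since

$$W_{0i}=(8\pi+f_T)h_0u_0u_i-\phi_0G_{0i},$$

we can choose $u$ so that this spatial vector is nonzero. After a rotation, $W_{0i}=-\eta\,\delta_{i2}$ with $\eta\neq0$. Set

$$c=W^\mu{}_\mu,\qquad Y_{\mu\nu}=c\,\big(e^0_\mu e^0_\nu+\tfrac12g_{\mu\nu}\big)-W_{\mu\nu}.$$

Then $Y$ is traceless and $Y_{0i}=\eta\,\delta_{i2}$. The expression (9) equals $E_{\mu\nu}$ at $x_0$ provided that, at this point,

$$\phi=\phi_0,\qquad d\phi=e^0,\qquad \nabla_\mu\nabla_\nu\phi=Y_{\mu\nu},\qquad \chi=0,\qquad d\chi=c\,e^0 .\tag{19}$$

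*Step 2: the scalars and the matter.* Use normal coordinates $(t,x^i)$ adapted to $e^\alpha$. Solve $\Box\phi=0$ with the data

$$\phi=\phi_0+\tfrac12Y_{ij}x^ix^j,\qquad \partial_t\phi=1+Y_{0i}x^i\qquad\text{on }t=0.$$

Because $Y$ is traceless, the solution satisfies (19).

With $\phi$ fixed, (9) is a function of $x$ and $d\chi$ only. For $(x,d\chi)$ near $(x_0,c\,e^0)$, Lemma 2 allows us to define

$$(\bar Q,T_{\mu\nu})=\Psi^{-1}(\phi,\mathcal G_{\mu\nu}).\tag{20}$$

Solve the semilinear wave equation

$$\Box\chi=R+\bar Q(x,d\chi),\qquad \chi|_{t=0}=0,\qquad \partial_t\chi|_{t=0}=c .$$

Now $\bar Q$ and $T_{\mu\nu}$ are smooth fields, and all four energy conditions hold strictly near $x_0$. By (9), (10) and (20), the proof will be complete once we find coordinates $\xi^\alpha$ with

$$\xi^0=\phi-\phi_0,\qquad J=e^\chi,\qquad Q[g,\xi]=\bar Q .\tag{21}$$

*Step 3: the connection at $x_0$.* Put $\beta=2Y_{00}-c$. Define $Q_{\alpha\mu\nu}=Q_{\alpha\nu\mu}$ at $x_0$ by

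$$\begin{gathered}Q_{000}=2Y_{00},\qquad Q_{002}=s,\qquad Q_{0ij}=2\beta\,\delta_{i3}\delta_{j3}-2Y_{ij},\\ Q_{1\mu\nu}=0,\qquad Q_{2\mu\nu}=2\eta\operatorname{diag}(1,-1,1,1),\qquad Q_{303}=\beta,\end{gathered}\tag{22}$$

with all other independent components zero. Equations (2) and (3) give $L^0{}_{\mu\nu}=Y_{\mu\nu}$ and $\ell=c\,e^0$.

The parameter $s$ enters $L$ only through a term $-s$ in $L^2{}_{00}$. Hence $Q=Q|_{s=0}-2\eta s$. As $\eta\neq0$, we can fix $s$ so that $Q=Q_0$.

Let $y^0=\phi-\phi_0$, and choose functions $y^i$ with $y^i=0$, $dy^i=e^i$ and $\nabla_\mu\nabla_\nu y^i=L^i{}_{\mu\nu}$ at $x_0$. Let $J_y$ be the function $J$ of this chart. By (3) and (19), $e^\chi/J_y=1+O(|y|^2)$. Replace $y^3$ by

$$\int_0^{y^3}(e^\chi/J_y)\,dy^3 .$$

This leaves the derivatives up to second order at $x_0$ unchanged and makes $J_y=e^\chi$ identically. The chart $y$ now satisfies the first two conditions in (21) near $x_0$, and the third at $x_0$.

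*Step 4: correction of $Q$.* We change the chart by a map that preserves $y^0$ and volume. For a function $\Sigma$ of four auxiliary variables $z^\alpha$, with small second derivatives, define $y\mapsto\xi$ by

$$y=(z^0,\,z^1,\,z^2+\partial_1\Sigma,\,z^3),\qquad \xi=(z^0,\,z^1+\partial_2\Sigma,\,z^2,\,z^3).\tag{23}$$

Both $\det(\partial y/\partial z)$ and $\det(\partial\xi/\partial z)$ equal $1+\partial_1\partial_2\Sigma$. The first two conditions in (21) therefore hold for every such $\Sigma$. The third becomes a smooth scalar equation

$$\mathcal F(z,\partial\Sigma,\partial^2\Sigma,\partial^3\Sigma)\equiv Q[g,\xi]-\bar Q=0,\qquad \mathcal F(0,0,0,0)=0 .\tag{24}$$

We linearize at $\Sigma=0$. In the chart $y$,

$$\delta L^\alpha{}_{\mu\nu}=\partial_\mu\partial_\nu\zeta^\alpha,\qquad \zeta=(0,\partial_2\Sigma,-\partial_1\Sigma,0),\qquad \delta\ell_\mu=0 .$$

At $x_0$ we have $\ell_1=\ell_2=0$, and (2) gives $L_{(\mu\nu)\alpha}=-\frac12Q_{\alpha\mu\nu}$. By (3), the third-order part of $\delta\mathcal F$ at the origin is thus $Q_\alpha{}^{\mu\nu}\partial_\mu\partial_\nu\zeta^\alpha$. With (22), its symbol is

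$$2\eta\,k_1\big(k_1^2-k_0^2-k_2^2-k_3^2\big).\tag{25}$$

The coefficient of $k_1^3$ is nonzero, so (24) can be solved locally for $\partial_1^3\Sigma$. The roots $k_1=0$ and $k_1=\pm(k_0^2+k_2^2+k_3^2)^{1/2}$ are real and distinct for $(k_0,k_2,k_3)\neq0$. Equation (24) is therefore strictly hyperbolic, with $z^1$ as its evolution variable.

Prescribe $\Sigma=\partial_1\Sigma=\partial_1^2\Sigma=0$ on $z^1=0$. Then (24) gives $\partial_1^3\Sigma(0)=0$, so (25) is the symbol at these data. The existence theorem provides a smooth solution near the origin, and (21) follows. ∎

In this construction $f_Q$ and $f_T$ stay close to their values at $(Q_0,T_0)$, so the result does not rely on reversing the sign of a coupling. Taking $h_0<0$ instead makes the same metric a solution that violates all four conditions. When $f_Q$ is not constant, the local metric thus decides neither the validity nor the violation of any of them.

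### B. The singularity theorem

Penrose's theorem states that a globally hyperbolic spacetime with a noncompact Cauchy surface and a closed trapped surface is future null geodesically incomplete if the null convergence condition holds [2,3]. We say that the theorem *holds in a model* if this is true for all solutions of the model with the NEC in place of null convergence.

**Theorem 2.** *Let $f$ be real analytic, with $f_Q<0$ and $f_T>-4\pi$, and let $\mathcal D$ contain a point $(Q_0,0)$. Then Penrose's theorem holds in the model if and only if $f_Q$ is constant.*

*If $f_Q$ is not constant, there is a future geodesically complete flat FLRW bounce that contains trapped spheres and whose perfect fluid strictly obeys all four energy conditions. If $f_{QQ}(Q_0,0)\neq0$, analyticity is unnecessary, and the bounce can be taken geodesically complete in both time directions with $p=\rho/3$ exactly.*

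*Proof.* If $f_Q$ is constant, (18) shows that the NEC implies null convergence. For the converse, we prescribe a slowly varying path $(Q(t),T(t))$ and solve (11) and (12) for $a$ and $h$.

*Two nearly conserved quantities.* Put

$$\epsilon=(6\pi+f_T)h,\qquad w=\frac{2\pi}{6\pi+f_T}\in(0,1).$$

Equations (11) and (12) become

$$2\phi\dot H=(1-w)\epsilon+2U-6\phi H^2-2H\dot\phi,\qquad \dot\epsilon+3(1+w)H\epsilon=\tfrac12(4\pi+f_T)\dot T .\tag{26}$$

Define $\mathcal I=a^6(3\phi H^2-\epsilon-U)$ and $\mathcal N=\epsilon\,a^{3(1+w)}$. From (5) and (26),

$$\dot{\mathcal I}=\tfrac12a^6(Q-6H^2)\dot\phi,\qquad \dot{\mathcal N}=3\dot w\,\mathcal N\ln a+\tfrac12(4\pi+f_T)\,a^{3(1+w)}\dot T .\tag{27}$$

Fix a closed disc in $\mathcal D$ centred at $(Q_0,0)$. On it, $\phi$ has a positive lower bound, $w\le w_+<1$ and $|U|\le U_+$. Take the initial data

$$a(0)=1,\qquad H(0)=0,\qquad \epsilon(0)=\epsilon_0>\frac{2U_+}{1-w_+}.$$

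For every path in the disc, these give $\dot H(0)>0$, $\mathcal I(0)<-\epsilon_0/2$ and $\mathcal N(0)=\epsilon_0$.

Consider the largest interval around $t=0$ on which the solution exists and satisfies

$$\mathcal I\le-\epsilon_0/4,\qquad \epsilon_0/2\le\mathcal N\le2\epsilon_0 .\tag{28}$$

On this interval,

$$0\le3\phi H^2\le U_++2\epsilon_0\max\{1,a^{-3(1+w_+)}\}-\tfrac14\epsilon_0a^{-6}.$$

Since $w_+<1$, the right side is bounded above and is negative for small $a$. Hence

$$a\ge a_*>0,\qquad |H|\le K,\qquad |\ln a|\le K|t|,\tag{29}$$

where $a_*$ and $K$ do not depend on the path.

*Choice of the path.* Put $\lambda=6K+1$. For any small $\delta>0$, we need a path with

$$\dot\phi\neq0,\qquad |Q-Q_0|\le\delta,\qquad |T|+|\dot Q|+|\dot T|\le\delta\,e^{-\lambda|t|}.\tag{30}$$

If $f_{QQ}(Q_0,0)\neq0$, take $T=0$ and $Q=Q_0+\delta'\tanh\lambda t$ on $I=\mathbb R$, with $\delta'>0$ small.

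Otherwise, analyticity and the connectedness of $\mathcal D$ give a ray $(Q_0,0)+s\,\mathbf e$ along which $\phi$ is not constant near $s=0$. Its derivative along the ray is then nonzero for all small $s>0$. Take $s=\delta'e^{-\lambda t}$ on $I=(-1,\infty)$, again with $\delta'>0$ small.

*Global existence.* Equations (27)–(30) imply

$$|\dot{\mathcal I}|+|\dot{\mathcal N}|\le C\delta\,e^{-\lambda|t|}e^{6K|t|}=C\delta\,e^{-|t|},$$

with $C$ independent of $\delta$. If $C\delta<\epsilon_0/4$, none of the bounds in (28) can be reached. By (28) and (29), the variables $(\ln a,H,\epsilon)$ stay bounded on bounded time intervals. The solution therefore exists on all of $I$, and Lemma 1 supplies the connection.

*Properties of the solution.* We have $\epsilon\ge\frac12\epsilon_0e^{-6K|t|}$. For small $\delta$, Eq. (30) then gives $h>|T|$ on $I$, so all four energy conditions hold strictly.

The slices $t=\text{const}$ are noncompact Cauchy surfaces. For small $t<0$ we have $H<0$. A sphere of comoving radius $r$ has future null expansions proportional to $H\pm1/(ar)$, so large spheres are trapped at these times.

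Finally, consider a normalized geodesic with affine parameter $\tau$ and conserved comoving momentum of magnitude $P$. It satisfies

$$|d\mathbf x/d\tau|\le P/a_*^2,\qquad (dt/d\tau)^2\le1+P^2/a_*^2 .$$

It cannot reach infinite $t$ or $\mathbf x$ at finite $\tau$. This proves future completeness, and completeness in both directions when $I=\mathbb R$. ∎

In particular, every nonlinear $f(Q)$ model with attractive coupling has a complete flat radiation bounce. The no-go theorem of [11] thus depends on its choice of the trivial connection.

## V. Cosmological $f(Q,T)$ Gravity Models

The two models of [5] lie on opposite sides of Theorems 1 and 2.

### A. $f(Q,T)=mQ+bT$

Let $m<0$ and $b>-4\pi$. Here $\phi=-m$ is constant, and the connection drops out of (8). For a flat FLRW metric and any connection, we recover the expressions of [5]:

$$\rho+p=-\frac{2mH^2(1+q)}{8\pi+b},\qquad \rho-p=-\frac{mH^2(2-q)}{4\pi+b},$$

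$$\rho+3p=-\frac{mH^2\,[(24\pi+5b)q+2b]}{(4\pi+b)(8\pi+b)} .\tag{31}$$

Along the history (15), the NEC, WEC and DEC always hold. The SEC fails exactly when $q<-2b/(24\pi+5b)$. The violation reported in [5] is therefore unavoidable in this model.

### B. $f(Q,T)=mQ^{n+1}+bT$

We work on $Q>0$. Theorem 1 applies with nonconstant $f_Q$ whenever $mn(n+1)\neq0$ and $b\neq-4\pi,-8\pi$. If also $m(n+1)<0$ and $b>-4\pi$, Theorem 2 gives complete radiation bounces. We now show that an entire accelerating history is compatible with the SEC.

**Theorem 3.** *Let $m<0$, $n>0$ and $b\ge0$. Let $a(t)$ be any smooth scale factor satisfying (16) on an open interval $I$. For every $\rho_0>0$ and every constant $\omega$ with*

$$\frac{b}{16\pi+3b}\le\omega<1,\tag{32}$$

*there is a solution on all of $I\times\mathbb R^3$ with this scale factor, with $f_Q<0$, and with*

$$p=\omega\rho,\qquad \rho=\rho_0a^{-3\gamma},\qquad \gamma=\frac{(8\pi+b)(1+\omega)}{8\pi+b(3-\omega)/2}.\tag{33}$$

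*All four energy conditions hold strictly at all times.*

*Proof.* The fluid (33) solves (12), and the lower bound in (32) is equivalent to $\gamma\ge1$. The energy conditions hold because $\rho>0$ and $0\le\omega<1$.

The function $\phi=-m(n+1)Q^n$ is a diffeomorphism of $(0,\infty)$ onto itself. We may write $nmQ^{n+1}=-2\kappa\phi^r$, with $\kappa>0$ and $r=1+1/n>1$. Equation (11) becomes

$$v\dot\phi=\Phi(t,\phi)\equiv j(t)-\dot v\,\phi-\kappa a^3\phi^r,\qquad j=(4\pi+b)(1-\omega)\rho_0a^{3-3\gamma}.\tag{34}$$

By Lemma 1, it suffices to find a positive solution on $I$ with $\dot\phi<0$.

The function $j$ is positive and nonincreasing. With (16), this gives $\partial_\phi\Phi<0$ and $\partial_t\Phi<0$ for $\phi>0$. Thus $\Phi(t,\cdot)$ has a unique positive zero $\phi_c(t)$, which is continuous in $t$. Moreover, along any positive solution,

$$\dot\phi=0\quad\Longrightarrow\quad v\ddot\phi=\partial_t\Phi<0 .\tag{35}$$

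Let $t_k$ decrease to the left end of $I$, and let $\phi_k$ solve (34) with $\phi_k(t_k)=\phi_c(t_k)$. By (35), $\dot\phi_k<0$ for $t>t_k$. Hence $\phi_c(t)<\phi_k(t)<\phi_k(t_k)$, and $\phi_k$ exists up to the right end of $I$. Since $\phi_{k+1}(t_k)>\phi_k(t_k)$, uniqueness shows that the sequence increases with $k$.

On a compact interval $[t',t'']\subset I$, Eq. (34) gives $\dot\phi_k\le C_1-C_2\phi_k^r$ for large $k$, with positive constants independent of $k$. Integrating, we obtain for $t'<t\le t''$

$$\phi_k(t)\le\max\Big\{(2C_1/C_2)^{1/r},\ \big[\tfrac12(r-1)C_2(t-t')\big]^{-1/(r-1)}\Big\}.$$

The sequence is therefore locally bounded on $I$. Passing to the limit in the integral form of (34) gives a smooth positive solution on $I$ with $\dot\phi\le0$. If $\dot\phi$ vanished at some time, (35) would make it positive just before that time. Hence $\dot\phi<0$ everywhere. ∎

For the values $m=-0.1$, $n=0.1$ and $b=59.1$ of [5], condition (32) admits every $\omega\in[0.26,1)$, including radiation. The history (15), which violates the SEC at late times with the trivial connection, then satisfies it for all $-1<z<\infty$. For $b=0$ the fluid can be dust. In that case Theorem 3 shows that the reconstruction of [12] can be carried through the whole $\Lambda$CDM history without the connection becoming singular.

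## VI. Conclusion

We have shown that the geometric content of the energy conditions in $f(Q,T)$ gravity depends on whether $f_Q$ is constant. If it is, the conditions restrict the curvature, and Penrose's theorem holds for attractive couplings. If it is not, every smooth metric is locally compatible with all four conditions. Under the hypotheses of Theorem 2, Penrose's theorem then fails as well, even for a perfect fluid in a flat FLRW universe.

For the models of [5], the SEC violation is a consequence of the field equations when $f=mQ+bT$. When $f=mQ^{n+1}+bT$, with the parameters used there, it is a consequence of choosing the trivial connection.

These results have definite limits. Theorem 1 is local, and its source is in general anisotropic, with no prescribed equation of state. The connections in Theorems 2 and 3 need not share the symmetries of the metric. We make no claim of stability or observational viability, and nonlinear $f(Q)$ cosmologies are known to suffer from ghosts or strong coupling [18]. Any attempt to recover a singularity theorem in these nonlinear models must add a hypothesis, such as a restriction on the connection, that excludes the solutions constructed here.
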